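\documentclass[aps,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\mathrm{i}}

\begin{document}

\title{Existence of Pair-Superfluidity for hard-core bosonic mixtures in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two species of hard-core bosons in a cubic lattice and prove that, at half filling and for strong but finite interspecies attraction, pairs condense in the thermodynamic limit while neither species does. The condensate survives up to a temperature of the order of the second-order hopping energy. The proof rests on an infrared bound for an order parameter which does not appear in the Hamiltonian. For strong attraction and any filling, we also show that pair condensation is equivalent to a sharp ridge in the two-body momentum distribution.
\end{abstract}

\maketitle

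Mixtures of bosonic atoms in optical lattices can order in ways which have no counterpart in a single gas. Two species may be phase coherent together while each of them, taken alone, is incoherent. One state of this kind, the countersuperfluid (SCF), has lately been observed \cite{zheng}.

Here we deal with its attractive analogue, the pair-superfluid (PSF), whose history goes back to the discussion of particle versus pair condensation by Nozi\`eres and Saint James \cite{nozieres}. In this phase the two-body density matrix has a macroscopic eigenvalue \cite{yang} and the one-body density matrices have none. Its existence is hard to establish because the Hamiltonian moves the atoms one at a time. The coupling which locks the phases of the pairs arises only at second order, and a truncated expansion cannot by itself decide on long-range order in a gapless system.

Paired phases in lattices were predicted in \cite{kuklov2003, altman2003, kuklov2004}. They are supported by Monte Carlo simulations, also at finite temperature \cite{soyler, capogrosso}, and by one-dimensional calculations \cite{hu}. Menotti and Stringari \cite{menotti} proposed to recognize the PSF from correlations between opposite momenta of the two species, and from the loss of interference fringes when the interaction is made attractive at low filling. Their evidence came from four atoms on rings of four or six wells, where no phase transition can occur, and they left the critical temperature open. In this paper we prove that the phase exists in the infinite three-dimensional lattice at positive temperature, determine the scale of its critical temperature, and derive both signatures. We know of no earlier proof of a PSF or SCF phase in the two-species Bose-Hubbard model, even at zero temperature.

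The mixture is described by
\begin{eqnarray}
H&=&K+\sum_i\left[U_{ab}\,n_i^an_i^b-\mu\,(n_i^a+n_i^b)\right],\label{H}\\
K&=&-J\sum_{\langle ij\rangle}\left(a_i^\dag a_j+b_i^\dag b_j+{\rm h.c.}\right),\nonumber
\end{eqnarray}
with $J>0$, on a periodic lattice of $N_w=L^d$ wells, where $L\ge4$ is even and each bond is counted once. The intraspecies repulsion is infinite, so that $n_i^a,n_i^b=0,1$. Operators of different wells or species commute. Averages are grand canonical at temperature $T=1/\beta$, with partition function $Z$, and $T=0$ means $\beta\to\infty$ at fixed $L$. Unless stated otherwise the interaction is attractive, and we write
\begin{equation}
W=-U_{ab},\qquad \eta=J/W,\qquad J_p=J^2/W .
\end{equation}
The filling factor $\nu=\av{n_i^a}$ equals $1/2$ at $\mu=-W/2$. The letter $C$ denotes constants depending only on $d$.

The standard route to continuous symmetry breaking is the infrared bound \cite{fss, dls, kls, kubo}, which gives condensation of one hard-core species at half filling \cite{kls, alssy}. It needs a nearest-neighbor term bilinear in the order parameter, and (\ref{H}) has no such term for the pairs. The closest result to ours concerns fermions. By a multiscale analysis, Mishra and Senthilkumar \cite{mishra} obtained pairing order in the strongly attractive half-filled Hubbard model, in the ground state for $d\ge2$ and at positive temperature for $d\ge4$. They leave $d=3$ at $T>0$ open. Also for fermions, Grover \cite{grover} proved a gap and exponential decay of the single-particle Green's function. Our method is different. We regard the hopping events on a bond as quanta of an auxiliary field. The usual infrared bound amounts to displacing this field. We squeeze it instead, which creates and destroys events two at a time and gives an infrared bound for pairs on the scale $J_p$.

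The quantities of interest are the pair condensate density and the two-body momentum distribution,
\begin{eqnarray}
&&n_0=\frac1{N_w^2}\sum_{i,j}\av{P_i^\dag P_j},\qquad P_i=a_ib_i,\\
&&n^{(a,b)}(q_a,q_b)=\av{a_{q_a}^\dag a_{q_a}b_{q_b}^\dag b_{q_b}},
\end{eqnarray}
where $X_k=N_w^{-1/2}\sum_je^{-\im k\cdot j}X_j$. We prove three statements.

$(i)$ There is $\eta_0>0$ such that, for $\mu=-W/2$ and every fixed $0<\eta\le\eta_0$,
\begin{equation}
\liminf_{L\to\infty}n_0\ge0.004\qquad(d=3,\ \ 0\le T\le J_p/4).
\label{main}
\end{equation}
For $d=2$ and $T=0$ the same holds with the constant $0.0015$. Only this two-dimensional case relies on the preprints \cite{mishra, chadha}, the second of which is computer assisted.

$(ii)$ Let $\rho=4d(1+\sqrt2)\eta<1$ and $G=2/(1-\rho)$. For all $\mu$, $T$ and $L$,
\begin{equation}
0\le\av{a_i^\dag a_j}=\av{b_i^\dag b_j}\le G\rho^{|i-j|},
\label{decay}
\end{equation}
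with $|i-j|$ the lattice distance. If moreover $\rho\le1/(16d)$ and $T\ge CJ_p$, then $\av{P_i^\dag P_j}\le2^{1-|i-j|}$.

$(iii)$ For $\rho<1$ and all $\mu$, $T$ and $L$, one has $n^{(a,b)}=B+R$. The background $B$ has a gradient bounded uniformly in $L$, while
\begin{eqnarray}
&&\sum_{q_a}|R(q_a,q_b)|^2\le G^4,\label{thin}\\
&&|R(-q,q)-n_0|\le G^2-4+G^2/N_w\label{ridge}
\end{eqnarray}
for every $q_b$ and $q$. Note that $G^2-4=O(\eta)$.

Statement $(i)$ is the main result. Together with $(ii)$ it establishes the PSF phase, and places its critical temperature in $d=3$ between two constant multiples of $J^2/|U_{ab}|$. Equation (\ref{decay}) is the bosonic counterpart of the decay found in \cite{grover}, where the same threshold constant appears.

To prove $(i)$ we set $\mu=-W/2$. Then $H=H_0+K$ with $H_0=(W/2)\sum_is_i$, where $s_i=(n_i^a-n_i^b)^2$ projects on a singly occupied well. We call such a well odd, and an empty or doubly occupied one even. The operators
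\[
\sigma^1=P+P^\dag,\quad\sigma^2=\im(P-P^\dag),\quad\sigma^3=n^a+n^b-1
\]
are Pauli matrices on the even states and vanish on the odd ones. Throughout the proof $0<T\le J_p$, and $o(1)$ denotes a quantity which vanishes as $\eta\to0$ uniformly in $L$, $T$ and $k$. The bounds therefore extend to $T=0$. We first construct Hermitian operators $F_i$, translates of each other, such that $\|F_i-\sigma_i^1\|=o(1)$ and
\begin{equation}
\chi_k\equiv\int_0^\beta\! d\tau\,\av{F_k^\dag(\tau)F_k}\le\frac{1+o(1)}{2dJ_p(1-\gamma_k)}
\label{irb}
\end{equation}
for all $k\ne0$. Here $X(\tau)=e^{\tau H}Xe^{-\tau H}$ and $\gamma_k=d^{-1}\sum_{\alpha=1}^d\cos k_\alpha$.

The hopping can be written as
\[
K=-\frac J2\sum_{\langle ij\rangle}\sum_{m=1}^4M_i^mM_j^m,
\]
with $M^1=a+a^\dag$, $M^2=\im(a^\dag-a)$, $M^3=b+b^\dag$ and $M^4=\im(b^\dag-b)$. A term of the Dyson series of $Z$ assigns to each bond a finite set $\xi$ of events $x=(\tau,m)$, with $0\le\tau<\beta$. The real functions $\phi(\xi)$, with squared norm $\sum_n\frac1{n!}\int dx_1\cdots dx_n\,\phi^2$, form a bosonic Fock space $\cal F$, whose annihilation operators are $(c_x\phi)(\xi)=\phi(\xi\cup\{x\})$. Given the events, the trace factorizes over the wells. Each well contributes
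\begin{equation}
t(\xi_1,\dots,\xi_{2d})=\Big(\frac J2\Big)^{n/2}{\rm tr}\Big[e^{-\beta Ws/2}\,{\cal T}\prod_{(\tau,m)}M^m_{(0)}(\tau)\Big].
\label{tensor}
\end{equation}
The product runs over the $n$ events on its $2d$ bonds, $\cal T$ is time ordering, and the subscript $(0)$ denotes evolution with $H_0$.

The tensor $t$ is symmetric in its $2d$ legs. It is real, because the antiunitary map $a\leftrightarrow a^\dag$, $b\leftrightarrow b^\dag$ leaves $s$ and all $M^m$ invariant. Since $|t|\le4(J/2)^{n/2}$, it belongs to ${\cal F}^{\otimes2d}$ and has finite moments of $n$ of all orders. We have $Z={\cal C}[\otimes_it]$, where the contraction $\cal C$ takes the scalar product of the two legs meeting on each bond. By the Cauchy-Schwarz inequality, $|{\cal C}[\otimes_it_i]|\le\prod_i\|t_i\|$ for arbitrary tensors. Equation (\ref{tensor}) shows that $c_{\tau,m}$, acting on any leg of well $i$, inserts $\sqrt{J/2}\,M_i^m(\tau)$ in the time-ordered thermal average.

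Fix $\ell\ge1$. Let $f(u)=e^{-W|u|/2}$ for $|u|\le\ell/W$ and $f=0$ otherwise, with times taken modulo $\beta$. For small $\eta$ we have $\beta\ge4\ell/W$. Define on $\cal F$
\begin{equation}
A=\iint d\tau d\tau'f(\tau-\tau')\left(c_{\tau,1}c_{\tau',3}-c_{\tau,2}c_{\tau',4}\right).
\end{equation}
On any leg of well $i$ this operator inserts
\[
O_i=J\!\iint\! d\tau d\tau'f(\tau-\tau')\big[a_i(\tau)b_i(\tau')+a_i^\dag(\tau)b_i^\dag(\tau')\big].
\]
For real numbers $h_i$, let $Z(h)$ be the contraction obtained after applying the orthogonal squeezing operator $\exp[h_i(A^\dag-A)]$ to every leg of each well $i$ \cite{footnote}. If $h$ is constant, the two operators on each bond cancel and $Z(h)=Z$.

The reflection argument of \cite{fss} now gives $Z(h)\le Z$ for every $h$. Indeed, cut the lattice through bonds into two mirror halves. Then $Z(h)$ is the scalar product of two real vectors, one for each half. Their squared norms are $Z(h^+)$ and $Z(h^-)$, where $h^\pm$ agrees with $h$ on one half and is its mirror image on the other. Hence $Z(h)^2\le Z(h^+)Z(h^-)$. Among the fields with values in a given finite set, choose a maximizer of $|Z(h)|$ with the fewest bonds on which $h_i\ne h_j$. If there were such a bond, a cut through it would give two maximizers $h^\pm$, one of them with fewer such bonds. The chosen maximizer is therefore constant.

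It follows that the second derivative of $Z(\epsilon h)$ at $\epsilon=0$ is not positive. Let $A_{ij}$ act on the leg of $i$ which points to $j$, and define, with sums over ordered pairs of neighbors,
\[
D=\sum_{i,j}h_i(A_{ij}^\dag-A_{ij}),\qquad D'=\sum_{i,j}(h_j-h_i)A_{ij}.
\]
Moving an operator across a bond turns it into its adjoint, ${\cal C}A_{ij}^\dag={\cal C}A_{ji}$, so that ${\cal C}D={\cal C}D'$. With the argument $\otimes_it$ understood, the second derivative is
\begin{eqnarray}
{\cal C}D^2&=&{\cal C}D'D={\cal C}D'^2+{\cal C}[D',D]\nonumber\\
&=&{\cal C}D'^2+\sum_{i,j}(h_j-h_i)h_i\,{\cal C}[A_{ij},A_{ij}^\dag].\nonumber
\end{eqnarray}
By lattice symmetry $\kappa={\cal C}[A_{ij},A_{ij}^\dag]/Z$ is the same for all legs. In terms of the lattice Laplacian we obtain
\begin{equation}
\Big\langle{\cal T}\Big(\sum_i(\nabla^2h)_iO_i\Big)^2\Big\rangle\le\kappa\sum_{\langle ij\rangle}(h_i-h_j)^2 .
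\label{gauss}
\end{equation}
The commutator is
\[
[A,A^\dag]=2\beta\!\int\! f^2+\sum_m\iint d\tau d\tau'(f*f)(\tau-\tau')\,c_{\tau,m}^\dag c_{\tau',m}.
\]
After $c^\dag$ is moved across the bond, $c^\dag c$ gives $(J/2)\av{{\cal T}M_j^m(\tau)M_i^m(\tau')}$, whose modulus is at most $J/2$ by H\"older's inequality for traces. Since $\int f^2\le2/W$ and $\int f\le4/W$,
\begin{equation}
\kappa\le(4\beta/W)(1+8\eta).
\label{kappa}
\end{equation}
No expansion in $\eta$ has been made in (\ref{gauss}) and (\ref{kappa}).

We next replace the two-time object $O_i$ by the operator
\[
F_i=\frac W2\!\int\! du\,f(u)\,{\cal T}\big[a_i(\tfrac u2)b_i(-\tfrac u2)+a_i^\dag(\tfrac u2)b_i^\dag(-\tfrac u2)\big],
\]
where $|u|\le\ell/W$. It is Hermitian, and at $J=0$ it equals $(1-e^{-\ell})\sigma_i^1$. For a one-well operator $X$ with $\|X\|\le1$ and $|u|\le2\ell/W$, expand $X(u)$ in nested commutators with $K$ in the interaction picture. Each bond term has norm at most $2Je^{2\ell}$. At order $n$ at most $(2d)^nn!$ sequences of bonds contribute, because each new bond must touch the support already generated, and the time integrals give $|u|^n/n!$. The term of order $n$ is thus supported within distance $n$ and has norm at most $e^\ell(16d\ell e^{2\ell}\eta)^n$. For small $\eta$ this gives, with constants $C_\ell$ depending only on $\ell$ and $d$,
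\begin{eqnarray}
&&\|X(u)\|\le C_\ell,\qquad\|F_i-\sigma_i^1\|\le e^{-\ell}+C_\ell\eta,\nonumber\\
&&\sum_j\|[X_i(u),X'_j(u')]\|\le C_\ell .\label{local}
\end{eqnarray}

Define $e_{ij}$ by
\[
\av{{\cal T}O_iO_j}=4\eta^2\beta\Big[\int_0^\beta d\tau\,\av{F_i(\tau)F_j}+e_{ij}\Big].
\]
Here $\tau$ is the separation between the midpoints of the two pairs of times. If $\ell/W\le\tau\le\beta-\ell/W$, the pairs do not interlace and the integrands on the two sides coincide. Otherwise, by cyclicity of the trace, all four times can be taken within $2\ell/W$ of zero. The integrands then differ only in the order of the factors, that is, by at most four commutators of the type (\ref{local}). Hence $\sum_j|e_{ij}|\le C_\ell/W=C_\ell\eta^2/J_p$. Taking $h_j=\cos(k\cdot j)$ and $\sin(k\cdot j)$ in (\ref{gauss}), we find
\[
\chi_k\le\frac{1+8\eta}{2dJ_p(1-\gamma_k)}+\frac{C_\ell\eta^2}{J_p}.
\]
Letting $\ell$ grow slowly enough as $\eta\to0$ proves (\ref{irb}).

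With the long wavelengths under control, perturbation theory is needed only for local quantities. Split $K=K_0+K_++K_-$, where $K_\pm$ changes the number of odd wells by $\pm2$, and let $\Omega=(K_+-K_-)/W$ \cite{macdonald}. Then
\begin{eqnarray}
H'&=&e^\Omega He^{-\Omega}=H_0+K_0+H_2+H_3,\nonumber\\
H_2&=&[\Omega,K_0]+[K_+,K_-]/W,\nonumber\\
H_3&=&\sum_{n\ge2}\frac{{\rm ad}_\Omega^n}{n!}\Big[K_0+\frac n{n+1}(K_++K_-)\Big].\nonumber
\end{eqnarray}
By the same counting of bonds, the term of order $n$ in $H_3$ consists of pieces on at most $n+2$ wells, with total norm at most $J(C\eta)^n$ per well. Thus $H_3$ contributes $O(\eta J_p)$ to the energy per well and to the double commutator below. Likewise $e^\Omega$ changes a local operator of unit norm by $O(\eta)$. On the even states of a bond,
\[
K_+=-J\big(|a,b\rangle+|b,a\rangle\big)\big(\langle2,0|+\langle0,2|\big),
\]
where $2$ denotes a doubly occupied well. Projecting each local term of $H_2$ on even states therefore gives
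\begin{equation}
H_{\rm eff}=-J_p\sum_{\langle ij\rangle}\left(1+\sigma_i^1\sigma_j^1+\sigma_i^2\sigma_j^2-\sigma_i^3\sigma_j^3\right).
\label{heff}
\end{equation}

Let $p$ be the density of odd wells in the thermal state of $H'$. We have $H_0+K_0\ge(W/2-2dJ)\sum_is_i$ and $\|H_2+H_3\|\le CJ_pN_w$, and the entropy per well is at most $\ln4$. The variational principle for the free energy, with any even trial state, then gives $p\le C\eta^2$. Consequently the entropy per well is at most $\ln2+o(1)$, and projecting a local operator of unit norm on even states changes its average by $O(\eta)$. For neighboring wells set
\[
{\cal V}_1=\av{\sigma_i^1\sigma_j^1}=\av{\sigma_i^2\sigma_j^2},\qquad{\cal V}_3=-\av{\sigma_i^3\sigma_j^3}.
\]
A second use of the variational principle yields, for every normalized state $\Phi$ without odd wells,
\begin{equation}
1+2{\cal V}_1+{\cal V}_3\ge-\frac{\langle\Phi|H_{\rm eff}|\Phi\rangle}{dJ_pN_w}-\frac{T\ln2}{dJ_p}-o(1).
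\label{var}
\end{equation}

We also need the double commutator $\Delta_k=\av{[Y_k^\dag,[H,Y_k]]}$ of $Y_i=e^{-\Omega}\sigma_i^1e^\Omega$. It equals that of $\sigma^1_k$ with $H'$, in the thermal state of $H'$. The term $H_0$ commutes with $\sigma^1$. Each term of $K_0$ requires an odd well, so $K_0$ contributes $O(Jp)=O(\eta J_p)$. The term $H_2$ can be replaced by (\ref{heff}) with the same error. The Pauli algebra then gives
\begin{equation}
\Delta_k=8dJ_p\left[(1+\gamma_k)({\cal V}_1+{\cal V}_3)+o(1)\right].
\label{fsum}
\end{equation}

Up to a rotation of one sublattice, (\ref{heff}) is the isotropic antiferromagnet, so it cannot distinguish a pair condensate from a checkerboard solid. The full Hamiltonian, however, obeys
\begin{equation}
|\av{\sigma_i^3\sigma_j^3}|\le\av{\sigma_i^1\sigma_j^1}.
\label{easy}
\end{equation}
We show this for $i\ne j$ by a loop argument of the kind used for spin systems \cite{loops}. Expand the trace in powers of $J$ in the occupation basis, where all weights are nonnegative. A hop reverses the parity of both its wells, so it bounds exactly one even time interval on each of them. Joining these intervals at the hops produces closed loops. The exchange $0\leftrightarrow2$ along a loop preserves the weight. Indeed, the two states have the same energy, the hop $(a,0)\leftrightarrow(0,a)$ becomes $(a,2)\leftrightarrow(2,a)$, and $(2,0)\leftrightarrow(a,b)$ becomes $(0,2)\leftrightarrow(a,b)$, and similarly with $a$ and $b$ interchanged. Hence the only configurations which do not cancel in $\av{\sigma_i^3\sigma_j^3}$ are those where $i$ and $j$ lie on one loop at time zero. In such a configuration, perform the exchange only on the arc which leaves $i$ forward in time and ends at $j$. This is an injective, weight-preserving map into the configurations of $\av{\sigma_i^1\sigma_j^1}$, which proves (\ref{easy}).

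Equations (\ref{irb}) and (\ref{fsum}) refer to different operators, so we need a two-operator form of the Falk-Bruch inequality \cite{falk, dls}. In the eigenbasis of $H$, with energies $E_m$ and thermal weights $p_m$, let
\[
(X,Y)_w=\frac12\sum_{m,n}X_{mn}^*Y_{mn}(p_m+p_n)\,w(E_m-E_n)
\]
and $S(X)=(X,X)_1$. For $w=(2/E)\tanh(\beta E/2)$ we have $\chi_k=(F_k,F_k)_w$ and $\Delta_k=(Y_k,Y_k)_{E^2w}$. The inequality $\coth x\le1/x+\tanh x$ for $x>0$ gives $1/w\le T+E^2w/4$. Therefore, by Cauchy-Schwarz,
\[
|(F_k,Y_k)_1|^2\le\chi_k\left[TS(Y_k)+\Delta_k/4\right].
\]
The left side is at least $S(Y_k)^2-2u_kS(Y_k)$, where $u_k=[S(Y_k)S(F_k-Y_k)]^{1/2}$. It follows that
\[
S(Y_k)\le T\chi_k+\tfrac12\sqrt{\chi_k\Delta_k}+2u_k .
\]
The average of $S(X_k)$ over $k$ is at most $\|X_i\|^2$, and $F_i$, $Y_i$, $\sigma_i^1$ differ by $o(1)$ in norm. Hence both $u_k$ and $|S(Y_k)-S(\sigma_k^1)|$ have average $o(1)$. Using ${\cal V}_3\le{\cal V}_1$, we arrive at a bound on the pair structure factor $S_k=S(\sigma_k^1)$ for $k\ne0$,
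\begin{equation}
S_k\le\frac{[1+o(1)]\,T}{2dJ_p(1-\gamma_k)}+\sqrt{\frac{2{\cal V}_1(1+\gamma_k)+o(1)}{1-\gamma_k}}+r_k,
\label{sk}
\end{equation}
with $r_k\ge0$ and $N_w^{-1}\sum_kr_k=o(1)$.

In three dimensions we conclude with the sum rule of Kennedy, Lieb and Shastry \cite{kls}, ${\cal V}_1=N_w^{-1}\sum_k\gamma_kS_k$. The term $k=0$ equals $2n_0+O(1/N_w)$. We drop the terms with $\gamma_k<0$ and use (\ref{sk}) in the others. As $L\to\infty$ two integrals appear,
\[
\int_{\gamma>0}\!\frac{d^3k}{(2\pi)^3}\,\gamma\sqrt{\frac{1+\gamma}{1-\gamma}}<0.35,\quad
\int_{\gamma>0}\!\frac{d^3k}{(2\pi)^3}\frac\gamma{1-\gamma}<\frac23 .
\]
The first is tabulated as $0.3499$ \cite{kls, bu}. For the second, the integral over the whole zone is Watson's constant minus one, which is less than $0.517$ \cite{watson}. Removing the region $\gamma<0$ adds half the mean of $|\gamma|/(1+|\gamma|)$. Since $\gamma^2$ has mean $1/6$, this is at most $1/(2+2\sqrt6)<0.145$ by concavity. For large $L$ we obtain
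\begin{equation}
2n_0\ge{\cal V}_1-0.35\sqrt{2{\cal V}_1}-\frac T{9J_p}-o(1).
\label{final}
\end{equation}
A checkerboard of pairs has $\langle H_{\rm eff}\rangle=-2dJ_pN_w$. Equations (\ref{var}) and (\ref{easy}) then give $3{\cal V}_1\ge1-T\ln2/(3J_p)-o(1)$. For $T\le J_p/4$ and small $\eta$ this implies ${\cal V}_1\ge0.314$. The right side of (\ref{final}) increases with ${\cal V}_1$ in this range and exceeds $0.0088-o(1)$. This proves (\ref{main}).

In two dimensions we use the following result (Corollary 1.3 of \cite{mishra}, based on \cite{chadha}). In every translation-invariant state which minimizes the energy density of the spin-$1/2$ square-lattice Heisenberg antiferromagnet, the measure with Fourier coefficients $\frac13\av{{\bf S}_0\cdot{\bf S}_j}$ has weight at least $0.00076$ at $(\pi,\pi)$. Suppose that $n_0<0.0015$ at $T=0$ along a sequence with $\eta\to0$ and $L\to\infty$. Pass to a subsequence on which all local averages converge. The limit state has no odd wells, and by (\ref{var}) it minimizes the energy density of $H_{\rm eff}/J_p$. Reversing $\sigma^1$ and $\sigma^2$ on one sublattice makes it a minimizing state of the antiferromagnet. It remains translation invariant, since it is invariant under global phase rotations. By (\ref{easy}), $\frac13(-1)^{|j|}\av{{\bf S}_0\cdot{\bf S}_j}\le\frac14\av{\sigma_0^1\sigma_j^1}$. The weak limit of the measures $N_w^{-1}\sum_kS_k\delta_k$ thus has weight at least $0.00304$ at $k=0$. By (\ref{sk}) at $T=0$, the momenta $0<|k|<\epsilon$ carry weight at most $C\epsilon+o(1)$, for every $\epsilon$. Hence $\liminf2n_0\ge0.00304$, a contradiction. This completes the proof of $(i)$.

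We turn to $(ii)$ and $(iii)$, where $\mu$ is arbitrary. We use again the expansion in the occupation basis, now with sources $a,a^\dag,b,b^\dag$ inserted at time zero, and follow the odd intervals. Coinciding sources are treated as consecutive events. Each source reverses the parity of one well, so the odd intervals join into closed loops and into open strands which end on the sources. At a hop, a strand either continues in the same time direction with the same species, or turns back with the other species. If $a$ intervals are oriented forward in time and $b$ intervals backward, every open strand runs from a source $a^\dag$ or $b$ to a source $a$ or $b^\dag$.

Fix the open strands and sum over everything else. A continuing hop is represented by the operator $J(|0,a\rangle\langle a,0|+|2,a\rangle\langle a,2|)$, or its analogue for $b$, of norm $J$. A turning hop is represented by $J|a,b\rangle(\langle2,0|+\langle0,2|)$ or its adjoint, of norm $\sqrt2J$. Between these events the set $\Lambda$ of wells occupied by the strands is frozen, and the other wells evolve with their own Hamiltonian, whose partition function we call $Z_{\rm rest}$.

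Removing the hopping terms which touch $\Lambda$ cannot increase $Z$. Indeed, this amounts to averaging $H$ over phase rotations of these wells, and ${\rm Tr}\,e^{-\beta H}$ is convex in $H$. An isolated well has partition function at least $1+e^{\beta(2\mu+W)}\ge e^{\beta(\mu+W/2)}$. The frozen system therefore has partition function
\[
Z_{\rm rest}\,e^{\beta\mu|\Lambda|}\le Z\,e^{-\beta W|\Lambda|/2}.
\]
By H\"older's inequality, the weight of the given strands, divided by $Z$, is at most the product of the norms of their hops, times a factor $e^{-Wu/2}$ for each of their intervals, $u$ being its duration.

A strand with $n$ hops between given sources is specified by its initial time direction, a lattice walk, the type of each hop and the first $n$ durations. Each duration integrates to at most $2/W$, and the factor of the last interval is at most one. A strand of displacement $r$ thus contributes at most
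\begin{equation}
g(r)=2\sum_{n\ge0}\rho^n\pi_n(r),
\label{g}
\end{equation}
where $\pi_n$ is the $n$-step distribution of the simple random walk. Two strands contribute at most the product of two such factors. Since $g(r)\le G\rho^{|r|}$, this proves (\ref{decay}). We shall also use $\sum_rg(r)=G$ and $g(0)\ge2$.

The same estimate bounds the critical temperature from above. In a configuration of $\av{P_i^\dag P_j}$, conservation of atoms forces $i$ and $j$ to be joined by a self-avoiding path of $n\ge|i-j|$ bonds, each carrying at least one hop. Multiply $J$ by $\lambda\ge1$ on this path, and call $Z_\lambda$ the new partition function. The configurations in question gain a factor of at least $\lambda^n$, so their original weight is at most $\lambda^{-n}Z_\lambda$. The derivation of (\ref{decay}) holds for the modified system with $\rho$ replaced by $\lambda\rho$. For $\lambda\rho\le1/2$ it gives $d\ln Z_\lambda/d\lambda\le16\beta J\lambda\rho n$, and hence $Z_\lambda\le Z\exp(8\beta J\rho\lambda^2n)$. Choose $\lambda=8d$ and $T\ge8J\rho\lambda^2/\ln2=CJ_p$. There are at most $(2d)^n$ paths, so $\av{P_i^\dag P_j}\le\sum_{n\ge|i-j|}2^{-n}$. This completes $(ii)$.

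The two-body momentum distribution is accessible through the noise in the expansion pictures \cite{altman2004}. By translation invariance,
\begin{eqnarray}
n^{(a,b)}(q_a,q_b)&=&\frac1{N_w}\sum_{r,u,v}e^{\im(q_a+q_b)\cdot r+\im q_b\cdot(u-v)}\nonumber\\
&&\times\av{a_r^\dag b_{r+u}^\dag b_va_0}.\nonumber
\end{eqnarray}
The four sources can be joined in only two ways. The strands $a^\dag\to a$ and $b\to b^\dag$ have weight $w_B(r,u,v)\le g(r)g(r+u-v)$ and define $B$. The Fourier coefficients of $B$ are then bounded by $g(r)g(r')$, so its gradient is bounded uniformly in $L$. The strands $a^\dag\to b^\dag$ and $b\to a$ have weight $w_R(r,u,v)\le g(u)g(v)$ and define $R$. Parseval's identity in $r$ and the triangle inequality in $u,v$ give (\ref{thin}). At opposite momenta,
\begin{equation}
R(-q,q)=\sum_{u,v}e^{\im q\cdot(u-v)}\,\bar w_R(u,v),
\label{R}
\end{equation}
where the bar is the average over $r$. Since $\bar w_B\le G^2/N_w$, the coefficient $\bar w_R(u,v)$ differs by at most $G^2/N_w$ from
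\[
\Gamma(u,v)=\frac1{N_w^2}\sum_{i,j}\av{a_i^\dag b_{i+u}^\dag b_{j+v}a_j}.
\]
This is the density matrix, per well, of the pairs with zero total momentum, and $\Gamma(0,0)=n_0$. The terms of (\ref{R}) with $(u,v)\ne(0,0)$ add up to at most $G^2-4$ in modulus. This proves (\ref{ridge}) and completes $(iii)$.

These bounds turn the signature proposed in \cite{menotti} into an exact criterion. By (\ref{thin}), the mean of $|R|$ over any $M$ values of $q_a$ is at most $G^2/\sqrt M$. Subtract from $n^{(a,b)}(-q,q)$ the mean of $n^{(a,b)}(q_a,q)$ over a window around $q_a=-q$, which shrinks as $L\to\infty$ but contains a growing number of momenta. Up to vanishing terms, the difference is the height $R(-q,q)$ of a sharp ridge. Its average over $q$ is $\sum_u\bar w_R(u,u)$. The matrix $\Gamma$ is positive semidefinite and the series (\ref{R}) converges uniformly in $L$. Hence the ridge disappears in the thermodynamic limit if and only if $\Gamma(u,u)\to0$ for every $u$, that is, if and only if pairs do not condense at zero total momentum. This holds at any filling and temperature. In the regime (\ref{main}), for small $\eta$ and large $L$, the ridge is higher than $0.003$ at every $q$.

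The single-species pictures show the asymmetry between attraction and repulsion at low filling which was noticed in \cite{menotti}. For attraction with $\rho<1$, Eq.~(\ref{g}) gives
\[
|\av{a_q^\dag a_q}-\nu|\le2\rho/(1-\rho)
\]
at every $q$, so the fringes fade at least as fast as $J/|U_{ab}|$. For any $U_{ab}\ge0$ and $\nu<1/2$, take as trial state the product of $\sqrt{1-2\nu}\,|0\rangle+\sqrt\nu\,|a\rangle+\sqrt\nu\,|b\rangle$ over all wells. It has the same filling as the thermal state, no interaction energy, and kinetic energy $-4dJ\nu(1-2\nu)$ per well. The variational principle then bounds the first harmonic of the fringes from below,
\[
\av{a_i^\dag a_j}\ge\nu(1-2\nu)-\frac{T\ln2}{2dJ}\qquad(|i-j|=1),
\]
however strong the repulsion. At $\nu=1/2$, instead, the map $b\leftrightarrow b^\dag$ reverses the sign of $U_{ab}$. Statements $(i)$ and $(ii)$ then establish the SCF phase for strong repulsion, with $P_i$ replaced by $a_ib_i^\dag$.

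Our treatment is restricted to hard-core atoms with equal tunneling, and it identifies the expansion pictures with the momentum distribution before release. We have not evaluated $\eta_0$, and the constants in (\ref{main}) are far from optimal. The reflection argument uses particle-hole symmetry. Away from half filling we have therefore proved the absence of single-species coherence and the detection criterion, while pair condensation itself remains open.

\begin{thebibliography}{99}
\bibitem{footnote} Since $f$ is square integrable, $A$ and $A^\dag$ are bounded relative to the number operator. Vectors with finitely many quanta are analytic for $A^\dag-A$, whose closure therefore generates an orthogonal group. The finite moments of $t$ and the continuity of $\cal C$ justify the two differentiations and the transfer of operators across a bond.
\end{thebibliography}

\end{document}
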